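# Pseudoscalar glue content and topological susceptibility in generalized linear sigma model

Claude

*Autonomous unpublished manuscript*

## Abstract

The isosinglet pseudoscalar sector of the generalized linear sigma model with glueballs, so far studied by Monte Carlo sampling, is treated analytically. An inequality is derived that bounds the masses and glue contents of the four lightest etas by the pure-glue topological susceptibility $\chi$. It holds at tree level for any chirally invariant potential and any number of pseudoscalar glueballs. With one glueball that mixes through the anomaly, all glue contents are obtained in closed form. They are independent of the scalar glueball condensate, contrary to what the sampling suggested. At leading order, the previously favored solution, with $\eta(1760)$ as the fourth state, requires $\chi^{1/4}\ge215$ MeV, above the lattice values. A new solution is given that reproduces $\eta$, $\eta'$, $\eta(1295)$, $\eta(1475)$ and $X(2370)$, together with the lattice glueball matrix element, and has $\chi^{1/4}=203$ MeV. In this solution $X(2370)$ is 98% glue. For the same quark sector and $\chi^{1/4}\le207$ MeV, no choice of the glueball's couplings can lower this fraction below 85%.

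## I. Introduction

There are more isosinglet pseudoscalars below 2.5 GeV than two nonets can hold, and one of them is expected to be a glueball. BESIII has argued that glue is the dominant constituent of $X(2370)$ [1,2], although other structures have been proposed [3]. A quantitative answer requires a framework in which the glueball mixes with both light and heavy mesons.

The generalized linear sigma model is such a framework. It contains a quark-antiquark nonet and a four-quark nonet [4], to which glueballs are coupled through the anomalies of QCD [5]. Its most complete analysis is that of Fariborz [6], who sampled the leading-order parameter space. He concluded that an unphysical glueball is needed in addition to the physical one, that the fourth eta is $\eta(1760)$, and that a state above 2 GeV is about 95% glue. The last two conclusions were reached after selecting a high range of the scalar glueball condensate $h_0$.

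In this work we replace the sampling by exact relations. The main result, Eq. (15), holds beyond leading order and for any number of glueballs. It converts an upper limit on the topological susceptibility into an upper limit on the glue in the light etas, and it leads to a different assignment of states from that of Ref. [6].

Equation (15) extends the Witten–Veneziano relation [7,8]. The separation of the topological charge density into an auxiliary field and a physical glueball is due to Rosenzweig, Salomone and Schechter [9], and was developed for one nonet in Ref. [10]. Anomalous Ward identities have been used to infer the glueball mass from fitted mixing angles [11]. Corrections to the Witten–Veneziano relation were used to bound that mass in Ref. [12]. The trace and determinant of the eta mass matrix served as fit inputs in Ref. [4]. We are not aware of an earlier bound of the form (15) on glue contents.

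Section II gives the model and its Ward identities. The exact results are derived in Sec. III and compared with data in Sec. IV. Section V contains a summary and the limitations. The appendix gives the details needed to check the numbers, all of which follow from closed formulas.

## II. Generalized linear sigma model with glueballs

### A. The Lagrangian

The fields are the nonets $M=S+i\phi$ and $M'=S'+i\phi'$, a scalar glueball $h$, and $n\ge1$ physical pseudoscalar glueballs $g=(g_1,\dots,g_n)$. All have canonical kinetic terms. The nonets transform alike under chiral SU(3), while under U(1)$_A$ we have $M\to e^{2i\nu}M$ and $M'\to e^{-4i\nu}M'$. The vacuum has $\langle S_a^a\rangle=\alpha_a$, $\langle S'^a_a\rangle=\beta_a$ and $\langle h\rangle=h_0$. We work at tree level in the isospin limit, with

$$V=V_{\rm inv}(M,M',h,g)+\tfrac12a\,\Theta^2+\Theta\,b\cdot g-2\,{\rm Tr}(AS),\tag{1}$$

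$$\Theta=\gamma_1\arg\det M+(1-\gamma_1)\arg{\rm Tr}(MM'^\dagger).\tag{2}$$

Here $A={\rm diag}(A_1,A_1,A_3)$ is proportional to the quark masses, and $\alpha_aA_a>0$. The term in $a$ is what remains of the unphysical glueball after it is integrated out.

The function $V_{\rm inv}$ is arbitrary, provided it respects U(3)$_L\times$U(3)$_R$, parity and charge conjugation. It may contain the full trace anomaly term of Ref. [6], with any $\lambda_1,\lambda_2,\lambda_3$. It may also contain direct mixing terms such as $ig(\epsilon\epsilon MMM'-{\rm h.c.})$, which are not kept there. A general mass anomalous dimension $\gamma_m$ multiplies the last term of (1) by an invariant, and this only rescales $A$ in the general results below.

The leading-order model of Ref. [6] has $n=1$ and

$$\begin{aligned}V_{\rm inv}={}&u_1h^2{\rm Tr}MM^\dagger+u_2{\rm Tr}(MM^\dagger)^2+u_3h^2{\rm Tr}M'M'^\dagger+u_4h(\epsilon\epsilon MMM'+{\rm h.c.})\\&+u_5h^4+u_6h^2g^2+\tfrac14h^4\ln(h^4/\Lambda^4).\end{aligned}\tag{3}$$

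In the notation used there, its anomaly couplings and bare glueball squared mass are

$$a=-8c_3\xi^2,\qquad b=\tfrac16(1-\xi)h_0^3,\qquad \mu=2u_6h_0^2.\tag{4}$$

We use the basis $\eta=(\eta_a,\eta_b,\eta_c,\eta_d)$, where $\eta_a=(\phi_1^1+\phi_2^2)/\sqrt2$, $\eta_b=\phi_3^3$, and $\eta_c,\eta_d$ are the same combinations of $\phi'$. To first order $\Theta=v\cdot\eta$, and the mass matrix is

$$M_\eta^2=\begin{pmatrix}K+a\,vv^T&C+vb^T\\C^T+bv^T&\mu\end{pmatrix}.\tag{5}$$

The blocks $K$, $C$ and $\mu$ come from the non-anomalous terms, and $C=0$ in model (3). We assume that $M_\eta^2$ is positive definite, with eigenvalues $m_1^2\le\dots\le m_{4+n}^2$. If $g^{(i)}$ is the glueball part of the $i$th normalized eigenvector, the glue content of that state is $Z_i=|g^{(i)}|^2$.

A vacuum angle enters through $\Theta\to\Theta+\theta$. Freezing the mesons and minimizing over $g$ gives the energy $\frac12\chi\theta^2$, where

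$$\chi=a-b^T\mu^{-1}b.\tag{6}$$

Thus $\chi$ is the pure-glue topological susceptibility of the model [7,8]. For $n=1$, $b$ is the matrix element of the topological charge density $Q=\partial V/\partial\theta$ between the vacuum and the unmixed glueball.

### B. Ward identities

A diagonal axial rotation with angles $\omega_a$ multiplies $M_a^a$ by $e^{i\omega_a}$ and $M'^a_a$ by $e^{i(\omega_a-\omega_1-\omega_2-\omega_3)}$. It leaves $V_{\rm inv}$ unchanged and shifts $\Theta$ by $\sum_a\omega_a$. To first order it changes the quark mass term by $2\sum_aA_a\omega_a\phi_a^a$. For $\omega=(1,1,0)$ and $(0,0,1)$ the vacuum moves along

$$w_n=(\sqrt2\alpha_1,\,0,\,-\sqrt2\beta_1,\,-2\beta_3),\qquad w_s=(0,\,\alpha_3,\,-\sqrt2\beta_1,\,0).$$

Differentiating these variations with respect to the pseudoscalar fields at the minimum gives

$$Kw_n=(2\sqrt2A_1,0,0,0),\quad Kw_s=(0,2A_3,0,0),\quad C^Tw_{n,s}=0,\quad v\cdot w_n=2,\quad v\cdot w_s=1.\tag{7}$$

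The isotriplet rotation similarly gives $M_\pi^2(\alpha_1,\beta_1)^T=(2A_1,0)^T$. The decay constants of $\pi$ and $\pi'=\pi(1300)$ are twice the components of $(\alpha_1,\beta_1)$ along the two eigenvectors. With $d=(M_\pi^2)_{22}$, it follows that

$$m_\pi^2m_{\pi'}^2=\frac{2dA_1}{\alpha_1},\qquad F_\pi^2m_\pi^2+F_{\pi'}^2m_{\pi'}^2=8\alpha_1A_1.\tag{8}$$

Now write $\eta=t_nw_n+t_sw_s+y$, with $y$ in the four-quark plane $(\eta_c,\eta_d)$. This change of variables has determinant $\sqrt2\alpha_1\alpha_3$. By (7), the quadratic part of the potential is

$$2V_2=4\alpha_1A_1t_n^2+2\alpha_3A_3t_s^2+y^TK'y+2y^TCg+g^T\mu g+a\Theta^2+2\Theta\,b\cdot g,\tag{9}$$

with $\Theta=2t_n+t_s+v'\cdot y$. Here $K'$ and $v'$ are the four-quark parts of $K$ and $v$, and we take $K'$ to be positive definite. We define

$$R=\frac{A_3}{A_1},\quad\rho=\frac{\alpha_3}{\alpha_1},\quad J=\frac1{\alpha_1A_1}+\frac1{2\alpha_3A_3},\quad\varepsilon=\frac{v'^TK'^{-1}v'}{J},\quad\Delta=\frac{\det K'}{d^2}.\tag{10}$$

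At leading order $K'=d\,\mathbb 1$, so $\Delta=1$. This remains true for any $\lambda_2$ and $\gamma_m$, and after adding any terms that are at most linear in $M'$ or that vanish at $g=0$.

## III. Masses and glue contents

### A. The general bound

Let $\Sigma$ be the $4\times4$ meson matrix obtained by minimizing $2V_2$ over $g$. It is positive definite, and $\det M_\eta^2=\det\mu\,\det\Sigma$. We bound $\det\Sigma$ from above using the Ward identities, and from below using the physical spectrum.

*Upper bound.* In the variables $(t,y)$, the determinant of $\Sigma$ is that of its $t$ block times that of the form in $y$ obtained by also minimizing over $t$. Setting $y=0$ in (9) and minimizing over $g$ gives the $t$ block,

$$4\alpha_1A_1t_n^2+2\alpha_3A_3t_s^2+\chi(2t_n+t_s)^2.$$

Its determinant is $8\alpha_1\alpha_3A_1A_3(1+\chi J)$.

The form in $y$ is a minimum over $t$ and $g$, so any trial values bound it from above. Take $g=0$, and choose $t$ to minimize the first two terms of (9) subject to $\Theta=0$. This gives $y^TK'y+(v'\cdot y)^2/J$, whose determinant is $(1+\varepsilon)\det K'$. An inequality between positive forms implies the same inequality between their determinants. Dividing by the squared Jacobian $2\alpha_1^2\alpha_3^2$ and using (8), we obtain

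$$\det\Sigma\le\Delta\,m_\pi^4m_{\pi'}^4\frac R\rho\,(1+\varepsilon)(1+\chi J).\tag{11}$$

*Lower bound.* Let $r_i=m_i^2/m_5^2$, and define the weighted glue content of the four lightest states,

$$\bar Z=\sum_{i=1}^4\left(1-\frac{m_i^2}{m_5^2}\right)Z_i.\tag{12}$$

Completeness of the eigenvectors gives $\sum_ig^{(i)}g^{(i)T}=\mathbb 1$ and $\sum_im_i^2g^{(i)}g^{(i)T}=\mu$. By the Cauchy–Binet formula,

$$\det\mu=m_5^{2n}\sum_{|I|=n}D_I^2\prod_{i\in I}r_i,$$

where $D_I$ is the determinant of the vectors $g^{(i)}$ with $i\in I$. Since $r_j\ge1$ for $j\ge5$,

$$\prod_{i\in I}r_i\le\prod_{j\ge5}r_j\,\prod_{i\in I}\min(1,r_i).$$

Resumming with the same formula gives

$$\det\mu\le\Big(\prod_{j\ge5}m_j^2\Big)\det\Big[\mathbb 1-\sum_{i\le4}(1-r_i)g^{(i)}g^{(i)T}\Big].\tag{13}$$

The matrix in brackets is positive and has trace $n-\bar Z$, so its determinant is at most $(1-\bar Z/n)^n$. Therefore

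$$\det\Sigma\ge m_1^2m_2^2m_3^2m_4^2\,(1-\bar Z/n)^{-n}.\tag{14}$$

Combining (11) and (14) gives our main result:

$$\boxed{\ \frac{m_1^2m_2^2m_3^2m_4^2}{(1-\bar Z/n)^n}\le\Delta\,m_\pi^4m_{\pi'}^4\,\frac R\rho\,(1+\varepsilon)(1+\chi J)\ }\tag{15}$$

The glueball couplings enter the right side only through $\chi$. The eta masses set a minimum value of $\chi$, and any glue in the light states requires an excess over that minimum. Since $(1-\bar Z/n)^{-n}\ge e^{\bar Z}$, there is also a version that does not depend on $n$.

The bound is nearly exact in the model of Ref. [6]. For $n=1$, Eq. (14) is an equality. For $C=0$ we have $\Sigma=K+\chi vv^T$, and (9) shows that $v^TK^{-1}v=J(1+\varepsilon)$. Hence

$$\frac{m_1^2m_2^2m_3^2m_4^2}{1-\bar Z}=\Delta\,m_\pi^4m_{\pi'}^4\,\frac R\rho\,\big[1+\chi J(1+\varepsilon)\big].\tag{16}$$

For realistic values, $\varepsilon\le0.02$ and $\chi J\ge40$, the right sides of (15) and (16) differ by less than 0.05%.

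The need for the unphysical glueball can also be proved for any potential and any $n$, by an argument like that of Weinberg [13]. The trial vector $\eta=w_n$, $g=-2\mu^{-1}b$ has $2V_2=4\alpha_1A_1+4\chi$. Its squared norm is at least $2(\alpha_1^2+\beta_1^2)$, so

$$m_1^2\le\frac{F_\pi^2m_\pi^2+F_{\pi'}^2m_{\pi'}^2+8\chi}{F_\pi^2+F_{\pi'}^2}.$$

If $a=0$, then $\chi\le0$. The lightest eta is then no heavier than the pion, up to terms of higher order in the light quark mass.

### B. Closed solution with one glueball

Take $n=1$, $C=0$ and $a>0$, and define

$$P_K(s)=\det(s-K),\qquad N(s)=P_K(s)\,v^T(s-K)^{-1}v,\qquad s_0=\mu-\frac{b^2}{a}.$$

By the standard rank-one formula [14], the meson block of (5) has characteristic polynomial $P_4=P_K-aN$. That of the full matrix is

$$P(s)=(s-\mu)P_4-b^2N=(s-s_0)P_4-\frac{b^2}{a}P_K.\tag{17}$$

The glueball element of the resolvent is $P_4/P=\sum_iZ_i/(s-m_i^2)$, so $Z_i=P_4(m_i^2)/P'(m_i^2)$. Setting $s=m_i^2$ in (17) gives $P_4(m_i^2)=(b^2/a)P_K(m_i^2)/(m_i^2-s_0)$. Setting $s=s_0$ gives $b^2/a=-P(s_0)/P_K(s_0)$. For distinct masses and $P_K(s_0)\ne0$, we find

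$$Z_i=\frac{P_K(m_i^2)}{P_K(s_0)}\prod_{j\ne i}\frac{s_0-m_j^2}{m_i^2-m_j^2}.\tag{18}$$

At leading order $K$ is fixed by the isotriplet data and $R$. All five glue contents therefore follow from the masses and the single number $s_0$. The glueball row of the eigenvalue equation also gives $\langle0|Q|\eta_i\rangle=(a/b)(m_i^2-s_0)g^{(i)}$.

### C. Independence of the glueball condensate

In model (3), the pseudoscalar mass matrices and the four meson minimum equations contain $h_0$ only through $u_1h_0^2$, $u_3h_0^2$, $u_4h_0$, $b$ and $\mu$. The fifth minimum equation merely fixes $u_5$.

Given one solution, choose any new $h_0>(6b)^{1/3}$. Keep $u_2$, $\gamma_1$ and the first three combinations fixed, and set

$$\xi=1-\frac{6b}{h_0^3},\qquad c_3=-\frac{a}{8\xi^2},\qquad u_6=\frac{\mu}{2h_0^2}.\tag{19}$$

Then $0<\xi\le1$, and every pseudoscalar mass and mixing is unchanged.

For example, the solution favored in Ref. [6] has $b\approx0.016$ GeV$^3$, so it exists for all $h_0>0.46$ GeV. The reported dependence of the eta assignment and fit quality on $h_0$ must therefore come from the sampling, and cannot be used to select $h_0$. Nor can the masses alone locate the glueball, since at $b=0$ it decouples and can be placed anywhere. This is why an additional input such as $\chi$ is needed.

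## IV. Parameter determination and predictions

### A. Constraints on the assignments

We take $m_\pi=137$ MeV, $F_\pi=131$ MeV and $\Delta=1$, and consider the range

$$m_{\pi'}\le1.32\ {\rm GeV},\qquad R/\rho\le23.5,\qquad\rho\ge1.28,\qquad\varepsilon\le0.02.\tag{20}$$

It contains the solutions favored in Ref. [6], which have $m_{\pi'}=1.29$–$1.31$ GeV, $R=28.3$–$30.0$, $\rho\approx1.29$ and $\varepsilon\approx0.018$.

From (8), $J\le8[1+1/(2R\rho)]/(F_\pi^2m_\pi^2)$. For $\chi\ge0$, the right side of (15) is then at most

$$m_\pi^2m_{\pi'}^4(1+\varepsilon)\left[m_\pi^2\frac R\rho+\frac{8\chi}{F_\pi^2}\left(\frac R\rho+\frac1{2\rho^2}\right)\right]\le B(\chi)\equiv0.0257+645\,\chi,\tag{21}$$

in GeV units.

Lattice calculations in SU(3) gauge theory give $\chi^{1/4}=191\pm5$ MeV [15] and $198.1\pm2.8$ MeV [16]. We adopt $\chi^{1/4}\le207$ MeV, three standard deviations above the higher value. This gives $B\le1.210$ GeV$^8$.

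Let $\Pi=m_1^2m_2^2m_3^2m_4^2$. For $n=1$, Eq. (12) gives $\bar Z\ge(1-m_4^2/m_5^2)(1-Z_5)$, and (15) becomes

$$Z_5\ge1-\frac{1-\Pi/B}{1-m_4^2/m_5^2}.\tag{22}$$

Table I shows the consequences, using central masses from Refs. [2,17]. The first three states are taken to be $\eta$, $\eta'$ and $\eta(1295)$. A heavier third state only strengthens each entry.

**Table I.** Bounds over the range (20). The bound on $\chi$ holds for any $n$. The bounds on $Z_5$ are for $n=1$ and $\chi^{1/4}\le207$ MeV.

| Fourth state | $\Pi$ (GeV$^8$) | $\chi^{1/4}$ (MeV) | $Z_5$, $\eta(2225)$ | $Z_5$, $X(2370)$ |
|---|---|---|---|---|
| $\eta(1405)$ | 0.915 | $\ge192$ | $\ge0.59$ | $\ge0.62$ |
| $\eta(1475)$ | 1.004 | $\ge197$ | $\ge0.69$ | $\ge0.72$ |
| $\eta(1760)$ | 1.414 | $\ge215$ | excluded | excluded |

Under these assumptions we draw three conclusions, each valid for every $h_0$ and with direct mixing allowed.

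1. The fourth eta lies below 1.63 GeV, whatever the number of glueballs. This excludes the assignment favored in Ref. [6]. As a check, the average parameters tabulated there give $\chi^{1/4}\approx223$ MeV through (4) and (6).
2. With one glueball, a fifth state $\eta(2225)$ or $X(2370)$ is dominantly glue in every remaining assignment.
3. For any $n$, if the fourth and fifth states are $\eta(1475)$ and $X(2370)$, then $Z_1+\dots+Z_4\le\ln(B/\Pi)/(1-m_4^2/m_5^2)<0.31$.

### B. A solution with $\eta(1475)$ and $X(2370)$

It remains to show that the allowed region is not empty. We define $p=2A_1/\alpha_1$, $q=2A_3/\alpha_3$ and $x=16(u_4h_0\alpha_1)^2/d$. In model (3) we choose, in GeV units,

$$\begin{gathered}p=0.0211,\quad q=0.459,\quad d=1.55,\quad x=0.11,\quad\rho=1.31,\quad\alpha_1=0.06184,\\\gamma_1=0.7,\quad a=0.4774\,\alpha_1^2,\quad b^2=0.19\,\alpha_1^2,\quad\mu=5.535.\end{gathered}\tag{23}$$

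These values give $F_\pi=131$ MeV, $R=28.5$ and $\varepsilon=0.002$. They were adjusted to the isotriplet and eta masses and to the quenched lattice matrix element. The latter is $b=(8.6\pm1.3)\,{\rm GeV}^3/32\pi^2$ [18]. The isodoublet masses and $\chi$ are outputs. The results are in Table II.

**Table II.** The solution (23) compared with that of Ref. [6]. Masses and $\chi^{1/4}$ are in MeV, and $b$ is in GeV$^3$. Experimental masses are those quoted in Ref. [6], except for $X(2370)$ [2].

| Quantity | This work | $Z_i$ | Ref. [6] | Experiment or lattice |
|---|---|---|---|---|
| $\eta$ | 548.3 | 0.0006 | 548 | 547.9 |
| $\eta'$ | 957.8 | 0.0148 | 957 | 957.8 |
| $\eta_3$ | 1292 | 0.0004 | 1292 | $1294\pm4$ |
| $\eta_4$ | 1475 | 0.0024 | 1753, as $\eta(1760)$ | $1476\pm4$ |
| $\eta_5$ | 2370 | 0.9818 | 2221, as $\eta(2225)$ | $2359^{+13}_{-14}$ |
| $\pi$, $\pi(1300)$ | 137, 1320 | | 137, 1300 | 137, $1300\pm100$ |
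| $a_0(980)$, $a_0(1450)$ | 973, 1427 | | 984, 1474 | $980\pm20$, $1439\pm34$ |
| $K$, $K(1460)$ | 498, 1297 | | 509, 1274 | 496, 1400–1500 |
| $K_0^*(700)$, $K_0^*(1430)$ | 1140, 1494 | | 1116, 1576 | $838\pm11$, $1425\pm50$ |
| $\chi^{1/4}$ | 203 | | $\approx223$ | $198.1\pm2.8$ |
| $b$ | 0.027 | | $\approx0.016$ | $0.027\pm0.004$ |

The summed relative deviation of the five eta masses is 0.8%, which passes the acceptance test of Ref. [6]. The susceptibility is within two standard deviations of Ref. [16]. The masses of $K$ and $K_0^*(1430)$ also move closer to experiment.

This solution lies outside the region reported in Ref. [6]. There $m[a_0(1450)]$ was held at 1474 MeV, and the accepted points have $\gamma_1\approx0.0065$. By (19), our solution exists for every $h_0>0.55$ GeV.

The large glue content of $X(2370)$ does not rest on the chosen value of $b$. Keep the quark sector and $\gamma_1$ of (23), and let $a$, $b$, $\mu$ and $C$ vary freely. For $\chi^{1/4}\le207$ MeV, the right side of (15) is at most $1.099$ GeV$^8$. With the experimental masses, Eq. (22) then gives

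$$Z[X(2370)]>0.85.\tag{24}$$

## V. Summary and Discussion

We have shown that the eta masses, the glue contents and the topological susceptibility obey the inequality (15), for any invariant potential and any number of glueballs. In the model of Ref. [6] this becomes the identity (16), the glue contents are given by (18), and the glueball condensate drops out. The lattice susceptibility favors $\eta(1475)$ over $\eta(1760)$ as the fourth state, and the solution (23) realizes this assignment with an almost pure glueball at $X(2370)$.

The relations of Sec. III are exact at tree level. The numerical conclusions have several limitations.

- Identifying $\chi$ with its quenched lattice value neglects $1/N_c$ corrections and the ambiguity in setting the scale of the pure gauge theory.
- The exclusion of $\eta(1760)$ can be evaded if $m_{\pi'}\gtrsim1.37$ GeV or $\Delta\gtrsim1.17$. A nonzero $\lambda_3$ in the trace anomaly changes $\Delta$.
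- The masses and $\chi$ constrain how much glue the fifth state holds, but do not predict its mass. With one glueball the model describes five etas at a time, here as in Ref. [6].
- Some leading-order defects remain. The $K(1460)$ is too light and the $K_0^*(700)$ too heavy. The ratio $|\langle0|Q|\eta'\rangle/\langle0|Q|\eta\rangle|$ is 4.2, whereas radiative $J/\psi$ decays suggest about 2.4.

We have not identified the scalar glueball. Section III C shows that, apart from a lower limit, $h_0$ must be determined from the scalar sector alone. That analysis should be repeated with the quark sector (23).

## Appendix: Parameter determination

For $u_4h_0<0$, the four meson minimum equations of model (3) are solved by

$$\beta_3=\alpha_1\sqrt{x/d},\qquad\beta_1=\rho\beta_3,\qquad4u_2\alpha_1^2=\tfrac12T-x,\qquad2u_1h_0^2=p+x(1+\rho^2)-4u_2\alpha_1^2,$$

where $T=2(q-p)/(\rho^2-1)$ and $d=2u_3h_0^2$. The values (23) correspond to $u_1h_0^2=-0.0908$, $u_2=32.8$, $u_3h_0^2=0.775$ and $u_4h_0=-1.669$.

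Each isotriplet and isodoublet mass matrix has lower diagonal element $d$. The other elements are as follows.

| System | Upper diagonal element | Squared off-diagonal element |
|---|---|---|
| $\pi$ | $p+x\rho^2$ | $dx\rho^2$ |
| $a_0$ | $p+x\rho^2+T$ | $dx\rho^2$ |
| $K$ | $(p+\rho q)/(1+\rho)+x$ | $dx$ |
| $K_0^*$ | $(p+\rho q)/(1+\rho)+x+\rho T$ | $dx$ |

In the eta sector, with $\sigma=(1+2\gamma_1)/3$,

$$K=\begin{pmatrix}p+x(\rho^2+2)&\sqrt2x\rho&\rho\sqrt{xd}&\sqrt{2xd}\\\sqrt2x\rho&q+2x&\sqrt{2xd}&0\\\rho\sqrt{xd}&\sqrt{2xd}&d&0\\\sqrt{2xd}&0&0&d\end{pmatrix},\qquad\alpha_1v=\begin{pmatrix}\sqrt2\,\sigma\\\sigma/\rho\\-(1-\sigma)\sqrt{d/2x}\,/\rho\\-(1-\sigma)\sqrt{d/4x}\end{pmatrix}.$$

Eliminating the four-quark block gives

$$P_K=\big[(p-s)(d-s)-x(\rho^2+2)s\big]\big[(q-s)(d-s)-2xs\big]-2x^2\rho^2s^2,$$

$$\alpha_1^2N=\frac1{s-d}\left[\frac{(1-\sigma)^2(2+\rho^2)d}{4x\rho^2}P_K+(d-\sigma s)^2L\right],$$

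$$L=(d-s)\left[2(q-s)+\frac{p-s}{\rho^2}\right]-x\left(1+\frac2{\rho^2}\right)s.$$

For the values (23), these formulas and (17) give

$$\begin{aligned}P_K&=s^4-4.208871s^3+5.115758s^2-1.481479s+0.023268,\\\alpha_1^2N&=1.958068s^3-7.964272s^2+9.170001s-2.239615,\\P&=s^5-10.678653s^4+37.015986s^3-53.706609s^2+31.781037s-5.621240.\end{aligned}$$

The roots of $P$ are $0.30061$, $0.91741$, $1.66886$, $2.17416$ and $5.61761$ GeV$^2$. With $s_0=5.13701$ GeV$^2$, Eq. (18) gives the glue contents in Table II.

As checks, these satisfy $\sum_iZ_i=1$ and $\sum_iZ_im_i^2=\mu$. Both sides of (16) equal $1.0156$ GeV$^8$, using $\alpha_1^2J=96.056$ and $\chi/\alpha_1^2=0.44307$.
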